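\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{Optimal bases for the automaticity of spacetime diagrams\\ of cellular automata on monoids and magmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
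Nesme proved that a one-dimensional cellular automaton which is an endomorphism over a finite commutative monoid turns every finite configuration into a spacetime diagram computable by finite automata, one in base $p$ for each prime $p$ dividing the period of an element. We prove a sharp form of this theorem. The alphabet may be any finite set with a binary operation and an identity element, the dimension is arbitrary, and we determine exactly which sets of bases suffice: the primes that are needed are those of the commutative retracts of the alphabet. We also determine which initial configurations may replace the finite ones. The converse statements rest on a rigidity theorem: if an additive cellular automaton in characteristic $p$ has no plane waves, then each of its diagrams that is automatic in some finite set of bases is $p$-automatic. In particular, Pascal's rule modulo 2 started on the powers of 3 is not automatic in any finite set of bases, which answers a question of Nesme. For abelian groups in dimension one, we describe all automatic diagrams.
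\end{abstract}

\section*{Introduction}

An entry of Pascal's triangle modulo 2 can be computed by a finite automaton reading its coordinates in base 2. Modulo 6, two automata do the job, one in base 2 and one in base 3. Many cellular automata that respect an algebraic structure on their alphabet behave in this way. We ask how much structure this takes, which bases are really needed, and from which configurations one may start.

A \emph{unital magma} is a set $\Sigma$ with a binary operation and a two-sided identity element $1$; morphisms are required to preserve $1$. Let $\Sigma$ be finite and $d\geq1$. We call a cellular automaton $F$ on $\Sigma^{\Z^d}$ \emph{endomorphic} if it is an endomorphism for the cellwise operation, and \emph{additive} if moreover $\Sigma$ is an abelian group. The \emph{diagram} of a configuration $c$ is the array $U(\bn,t)=F^t(c)(\bn)$ on $\Z^d\times\N$. A configuration is \emph{finite} if it equals $1$ outside a finite set, and \emph{periodic} if it is invariant under a subgroup of finite index of $\Z^d$. The following cases have been studied.

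\begin{itemize}
\item Cyclic groups were treated by Willson \cite{Wil}, Takahashi \cite{Tak} and Allouche et al.\ \cite{AHPPS}, and abelian groups by G\"utschow, Nesme and Werner \cite{GNW}.
\item Rowland and Yassawi \cite{RY} allowed $p$-automatic initial configurations over $\Z/p\Z$.
\item Nesme \cite{Nes} extended these results to commutative monoids.
\item Castronuovo, Dennunzio and Margara \cite[Theorem 4.1 and Remark 4.4]{CDM} treated arbitrary finite groups for $d=1$. They use one base for each prime dividing the order of the group.
\item Dumitru and Prunescu \cite{DP} proved $p$-automaticity for large classes of recurrences in several variables over finite $p$-groups.
\end{itemize}

We use the terminology of \cite{Nes}. A \emph{base} is an integer $k\geq2$, and sets of bases are always finite.

\begin{defi}\label{def:aut}
Let $U$ be a finite-valued function on a subset of $\Z^m$, extended to $\Z^m$ by an extra symbol. It is \emph{$k$-automatic} if $U(\bn)$ is a function of $e(\bn)$, for a finite-valued \emph{state map} $e$ such that $e(k\bn+\mathbf s)$ depends only on $e(\bn)$ and on the digit $\mathbf s\in\{0,\dots,k-1\}^m$. For a nonempty set $A$ of bases, $U$ is \emph{$A$-automatic} if it is a pointwise function of $k$-automatic arrays with $k\in A$. It is \emph{$\varnothing$-automatic}, or \emph{semilinear}, if its level sets are definable in $(\Z,+,<)$.
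\end{defi}

For a finite commutative monoid $M$, let $\pi(M)$ be the set of primes dividing the eventual period of the sequence $(a^n)_n$ for some $a\in M$. Equivalently, $p\in\pi(M)$ if $M$ contains a group of order $p$, whose identity need not be $1$. The main theorem of \cite{Nes} is the following.

\begin{thm}[Nesme]\label{thm:nesme}
If $\Sigma$ is a finite commutative monoid and $d=1$, the diagram of a finite configuration under an endomorphic cellular automaton is $\pi(\Sigma)$-automatic.
\end{thm}

In general, the right set of primes is the following one.

\begin{defi}
A \emph{commutative retraction} of $\Sigma$ is an idempotent endomorphism $\rho$ whose image is a commutative monoid. We write $\varpi(\Sigma)$ for the union of the sets $\pi(\rho(\Sigma))$ over all commutative retractions $\rho$.
\end{defi}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a finite unital magma, $d\geq1$, and $A$ a set of bases. The following are equivalent.
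\begin{enumerate}
\item[(i)] Every finite configuration has an $A$-automatic diagram under every endomorphic cellular automaton on $\Sigma^{\Z^d}$.
\item[(ii)] The same holds for every semilinear configuration.
\item[(iii)] $A$ contains a power of every prime in $\varpi(\Sigma)$.
\end{enumerate}
\end{thm}

For a commutative monoid $\varpi(\Sigma)=\pi(\Sigma)$, so Theorem~\ref{thm:nesme} holds in every dimension and its set of bases is optimal. Neither commutativity nor associativity is needed; the identity element is, as shown in the introduction of \cite{Nes}. For groups, $\varpi(\Sigma)$ can be much smaller than the set of primes used in \cite{CDM}. It is $\{2\}$ for every symmetric group $S_n$, $n\geq2$. It is empty for the quaternion group and for every perfect group, so that over these groups the diagrams of finite configurations are semilinear.

Our second result determines how far the hypothesis on the initial configuration can be relaxed.

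\begin{thm}\label{thm:initial}
Let $\Sigma$ be a finite unital magma with $\varpi(\Sigma)\neq\varnothing$, let $c\in\Sigma^{\Z^d}$ be nonperiodic, and let $A$ be a set of bases. The following are equivalent.
\begin{enumerate}
\item[(i)] For every map $\theta:\Sigma\to\Sigma$, the diagram of $\theta\circ c$ under every endomorphic cellular automaton is $A$-automatic.
\item[(ii)] For every $p\in\varpi(\Sigma)$, the configuration $c$ is $p$-automatic and $A$ contains a power of $p$.
\end{enumerate}
If instead $\varpi(\Sigma)=\varnothing$, then for every base $k$ the diagrams of $k$-automatic configurations are $k$-automatic.
\end{thm}

The difficult part of both theorems is necessity. It has to exclude every way of combining automata in arbitrary bases, which may share prime factors with each other and with $p$. We derive it from a result on individual automata.

Let $\Gamma$ be a finite abelian $p$-group and $F$ an additive cellular automaton on $\Gamma^{\Z^d}$. Let the monomials in $\bx=(x_1,\dots,x_d)$ act by $(\bx^{\bbm}c)(\bn)=c(\bn+\bbm)$. On configurations with values in the vector space $\Gamma[p]=\{g:pg=0\}$, the map $F$ is given by a square matrix $M(\bx)$ over $\F_p[\bx^{\pm1}]$. Put $\chi_F=\det(y-M(\bx))$, and let $\K$ be an algebraic closure of $\F_p$.

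\begin{defi}
A polynomial $\chi\in\F_p[\bx^{\pm1}][y]$, monic in $y$, is \emph{dispersive} if
\[
\chi(\xi_1s^{v_1},\dots,\xi_ds^{v_d},\eta s^{v_0})\neq0\quad\text{in }\K[s^{\pm1}]
\]
for all $\xi\in(\K^*)^d$, $\eta\in\K$, $\bv\in\Z^d\setminus\{0\}$ and $v_0\in\Z$.
\end{defi}

This condition forbids plane waves. For $d=1$ and $\Gamma=\Z/p\Z$, it says that the local rule depends on at least two cells.

\begin{thm}\label{thm:rigid}
Let $\Gamma$ be a finite abelian $p$-group and $F$ an additive cellular automaton on $\Gamma^{\Z^d}$.
\begin{enumerate}
\item[(a)] Suppose $\chi_F$ is dispersive. Then the diagram of a configuration $c$ is $A$-automatic if and only if either $c$ is periodic, or $c$ is $p$-automatic and $A$ contains a power of $p$.
\item[(b)] Suppose $\chi_F$ is not dispersive. Then, for every base $k$, some configuration that is not semilinear has a $k$-automatic diagram.
\end{enumerate}
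\end{thm}

The conclusion of \cite{Nes} raises the question whether an $A$-automatic configuration always has a $(\pi(\Sigma)\cup A)$-automatic diagram. It proposes Pascal's rule modulo 2, started on the indicator of the powers of 3, as a likely counterexample. By Cobham's theorem this indicator is not 2-automatic, so Theorem~\ref{thm:rigid} shows that its diagram is not $A$-automatic for any $A$.

In dimension one we can remove the dispersion hypothesis. Call $c$ a \emph{wave} of $F$ if $F^{m'}(c)$ is a translate of $F^{m}(c)$ for some $m'>m\geq0$.

\begin{thm}\label{thm:dimone}
Let $\Gamma$ be a finite abelian group, $F$ an additive cellular automaton on $\Gamma^\Z$, and $A$ a set of bases. The diagram of a configuration $c$ is $A$-automatic if and only if $c$ is a finite sum of configurations of the following two kinds:
\begin{itemize}
\item $A$-automatic waves of $F$;
\item $p$-automatic configurations with values in the Sylow $p$-subgroup of $\Gamma$, for primes $p$ having a power in $A$.
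\end{itemize}
\end{thm}

We use the following known facts freely. They pass from $\N^m$ to $\Z^m$ orthant by orthant.
\begin{itemize}
\item A finite-valued array $U$ is $k$-automatic if and only if its \emph{$k$-kernel}, the set of arrays $\bn\mapsto U(k^j\bn+\mathbf r)$ with $j\geq0$ and $\mathbf r\in\{0,\dots,k^j-1\}^m$, is finite. The notion is unchanged when $k$ is replaced by a power of $k$ \cite{AS}.
\item A relation defined by a first-order formula from $+$, $<$ and $k$-automatic relations is $k$-automatic \cite{BHMV}. The formula may also use the quantifiers ``the number of $y$ such that \dots\ is finite and congruent to $r$ modulo $m$'' \cite{KRS}. By nesting them, one can count finite sets of tuples modulo $m$.
\item An array that is automatic in two multiplicatively independent bases is semilinear. This is the Cobham--Semenov theorem \cite{Sem,BHMV}.
\end{itemize}

Section~\ref{sec:abelian} collects facts on abelian groups, and Section~\ref{sec:magmas} proves the positive halves of Theorems~\ref{thm:main} and~\ref{thm:initial}. The next two sections provide the two ingredients of rigidity. Section~\ref{sec:sampling} shows that the initial row of a dispersive diagram is determined by a sparse periodic sample of the diagram. Section~\ref{sec:bases} produces such samples on which automata in bases other than $p$ cannot detect a given translation. Section~\ref{sec:rigid} combines them and completes the proofs of Theorems~\ref{thm:main}--\ref{thm:rigid}. Section~\ref{sec:dimone} proves Theorem~\ref{thm:dimone}.

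\section{Abelian Groups}\label{sec:abelian}

Let $\Gamma$ be a finite abelian $p$-group. The ring $\Z[\bx^{\pm1},y]$ acts on arrays $D:\Z^d\times\N\to\Gamma$ by $(\bx^{\bbm}y^sD)(\bn,t)=D(\bn+\bbm,t+s)$. Let $\chi\in\F_p[\bx^{\pm1}][y]$ be monic in $y$, and let $\tilde\chi$ be a monic lift with integer coefficients. We say that $D$ \emph{obeys} $\chi$ if some power of $\tilde\chi$ kills $D$. Since $p$ acts nilpotently, the choice of the lift does not matter.

Part (c) below is essentially known \cite{RY,Nes,DP}; we include a short proof valid for every $d$.

\begin{lemma}\label{lem:additive}
Let $F$ be an additive cellular automaton on $\Gamma^{\Z^d}$.
\begin{enumerate}
\item[(a)] Every diagram of $F$ obeys $\chi_F$.
\item[(b)] If $D$ obeys $\chi$, then a single power of $\tilde\chi$ kills all the arrays $(\bbm,t)\mapsto D(p^k\bbm+\bu,p^kt+s)$, where $k,s\in\N$ and $\bu\in\Z^d$.
\item[(c)] The diagram of a $p$-automatic configuration $c$ is $p$-automatic.
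\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^a\Gamma=0$.

(a) By the Cayley--Hamilton theorem, $\tilde\chi_F(\bx,F)$ kills every $c$ with $pc=0$. So $p^{i+1}c=0$ implies $p^i\tilde\chi_F(\bx,F)c=0$, and $\tilde\chi_F(\bx,F)^a=0$. On a diagram, $y$ acts by applying $F$ to each row.

(b) Let $\tilde\chi^bD=0$. The polynomial $\tilde\chi(\bx^{p^k},y^{p^k})$ is congruent to $\tilde\chi^{p^k}$ modulo $p$. It therefore lies in the ideal $(p,\tilde\chi)$, and its $(a+b)$-th power kills $D$. Hence $\tilde\chi^{a+b}$ kills the arrays in question.

(c) By (a) and (b), there is $r$ such that each element of the $p$-kernel of the diagram is determined by its first $r$ rows. Such a row has the form $\bbm\mapsto F^\tau(c)(p^k\bbm+\bu)$ with $\tau<rp^k$ and $\|\bu\|_\infty<p^k$. It is a sum of maps $\bbm\mapsto\lambda(c(p^k\bbm+\mathbf j))$ with $\lambda\in\End(\Gamma)$ and $\|\mathbf j\|_\infty=O(p^k)$. Here $\bbm\mapsto c(p^k\bbm+\mathbf j)$ is a bounded translate of an element of the kernel of $c$. So there are finitely many such maps, they generate a finite group, and the kernel of the diagram is finite.
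\end{proof}

\section{Unital Magmas}\label{sec:magmas}

Let $F$ be endomorphic, and write $F(c)(\bn)=f\big((c(\bn-i))_{i\in I}\big)$ with $I\subset\Z^d$ finite and nonempty. The local rule $f:\Sigma^I\to\Sigma$ is a morphism. Let $f_i\in\End(\Sigma)$ be obtained from $f$ by setting every argument but the $i$-th to $1$.

\subsection{First Example}

Let $\Sigma=S_3$. The images of distinct $f_i$ commute with each other, and each has order 1, 2 or 6. If one has order 6, the others are trivial, and $F$ is a shift composed with an automorphism of $S_3$. Otherwise all the images lie in one subgroup of order 2, and after one step $F$ acts as an automaton over $\Z/2\Z$. The base 3 is never needed.

In general, we shall see that the paths of computation which avoid all commutative retractions are so few that they can be counted in any base.

\subsection{General Case}

For a word $w=i_1\cdots i_t$ over $I$, put $f_w=f_{i_1}\circ\cdots\circ f_{i_t}$ and $s(w)=i_1+\dots+i_t$. Composing $f$ with itself along a tree of depth $t$ gives a morphism $f^{(t)}:\Sigma^{I^t}\to\Sigma$ whose restriction to the coordinate $w$ is $f_w$. A tuple $(b_w)_w$ is the product, in any order and with any bracketing, of the tuples that have $b_w$ in place $w$ and $1$ elsewhere. Therefore
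\begin{equation}\label{eq:EH}
f^{(t)}\big((b_w)_w\big)=\prod_{w\in I^t}f_w(b_w)\qquad\text{in any order and with any bracketing.}
\end{equation}
This is the argument of Eckmann and Hilton \cite{EH}. It shows that the expansion over paths used in \cite{Nes} survives:
\begin{equation}\label{eq:paths}
F^t(c)(\bn)=\prod_{w\in I^t}f_w\big(c(\bn-s(w))\big).
\end{equation}

Call $w$ \emph{thick} if $f_w=f'\rho f''$ for a commutative retraction $\rho$ and some $f',f''\in\End(\Sigma)$, and \emph{thin} otherwise. Every factor of a thin word is thin.

\begin{lemma}\label{lem:thin}
The set of thin words is a finite disjoint union of sets $\{u_0v_1^{n_1}u_1\cdots v_l^{n_l}u_l:n_1,\dots,n_l\in\N\}$, in each of which the word determines the exponents.
\end{lemma}

\begin{proof}
Consider the deterministic automaton whose state after reading $w$ is $f_w$, and keep only the states reached by thin words. Suppose that some state has two outgoing edges inside its strongly connected component. It then carries two distinct loops $u,v$ of equal length, and every word of $\{u,v\}^*$ is thin.

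For large $n$, three distinct words $w_1,w_2,w_3\in\{u,v\}^n$ define the same endomorphism. Some power $\rho=f_{w_1}^j$ of it is idempotent. The three words $w_iw_1^{j-1}$ are distinct, have the same length, and all define $\rho$. Apply \eqref{eq:EH} to tuples supported on these three words. It shows that the operation is commutative and associative on $\rho(\Sigma)$. So these words are thick, a contradiction.

Each strongly connected component is thus a simple cycle or a single state without a loop. A path is then specified by one of finitely many skeletons, together with the number of full turns it makes in each cycle.
\end{proof}

\begin{prop}\label{prop:positive}
The diagram of any configuration $c$ is a pointwise function of arrays $V$ and $V_p$, $p\in\varpi(\Sigma)$, with the following properties. For every base $k$, if $c$ is $k$-automatic then so is $V$. If $c$ is $p$-automatic then so is $V_p$.
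\end{prop}

\begin{proof}
For $a\in\Sigma$, let $N_a^+(\bn,t)$ and $N_a^-(\bn,t)$ be the numbers of thick and of thin words whose factor in \eqref{eq:paths} equals $a$. Define $a^0=1$ and $a^{n+1}=a^na$; this sequence is eventually periodic. The diagram is the product, in a fixed order and bracketing, of the powers $a^{N_a^+}$ and $a^{N_a^-}$.

If $N_a^+$ is not identically zero, then $a$ is the image under a morphism of an element of some $\rho(\Sigma)$. All prime factors of its period then lie in $\varpi(\Sigma)$. So, for a suitable $m$, the diagram is a function of
\[
V=\big(\min(N_a^+,m),\ \min(N_a^-,m),\ N_a^-\bmod m\big)_{a\in\Sigma}
\quad\text{and}\quad
V_p=\big(N_a^+\bmod p^m\big)_{a\in\Sigma},\quad p\in\varpi(\Sigma).
\]

Let $c$ be $k$-automatic. For the minima we follow several paths at once, as in \cite[Section 2]{Nes}. Fix $b_1,\dots,b_l\in\Sigma$. The $l$-tuples of distinct thick words of a common length $t$ with $f_{w_j}(b_j)=a$ for all $j$ form a regular language over $I^l$. Its image under the morphism $(w_1,\dots,w_l)\mapsto(s(w_1),\dots,s(w_l),t)$ is a rational, hence semilinear, set. Now $N_a^+(\bn,t)\geq l$ holds if and only if, for some $b_1,\dots,b_l$, this set contains a point $(\mathbf s_1,\dots,\mathbf s_l,t)$ with $c(\bn-\mathbf s_j)=b_j$ for all $j$. This is a first-order condition, so it is $k$-automatic. The same argument applies to $N_a^-$.

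On each set of Lemma~\ref{lem:thin}, the length of $w$ and $s(w)$ are affine functions of the exponents, and $f_w$ is a semilinear function of them. So $N_a^-(\bn,t)$ is a finite sum of terms, each counting the finitely many tuples of exponents that stand in a $k$-automatic relation with $(\bn,t)$. Its residue modulo $m$ is therefore $k$-automatic. (Counting quantifiers are put to a similar use in \cite[Remark 4.4]{CDM}.) This proves the claim about $V$.

Finally, for $g\in\End(\Sigma)$ and $b\in\Sigma$, let $N_{g,b}(\bn,t)$ count the words $w\in I^t$ with $f_w=g$ and $c(\bn-s(w))=b$. Then
\[
N_{g,b}(\bn,t+1)=\sum_{i\in I}\ \sum_{g'\,:\,f_ig'=g}N_{g',b}(\bn-i,t).
\]
Hence $(N_{g,b}\bmod p^m)_{g,b}$ is a diagram of an additive cellular automaton over a $p$-group, and its initial row is a pointwise function of $c$. Since $V_p$ is a function of this diagram, Lemma~\ref{lem:additive}(c) applies.
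\end{proof}

Proposition~\ref{prop:positive} gives the implication (ii)$\Rightarrow$(i) and the last sentence of Theorem~\ref{thm:initial}. If $c$ is semilinear, then $V$ is automatic in every base, hence semilinear. This gives (iii)$\Rightarrow$(ii) in Theorem~\ref{thm:main}, where (ii)$\Rightarrow$(i) is clear.

\section{Sampling a Diagram}\label{sec:sampling}

\subsection{Second Example}

Let $Z\subsetneq\Z$ be a union of residue classes modulo $N$. A diagram $c(n+t)$ of the shift vanishes on $Z\times N\N$ as soon as $c$ vanishes on $Z$, so this sample says nothing about the rest of $c$. For Pascal's rule modulo 2, a single class does not suffice either: the configuration $\cdots011011\cdots$ is merely shifted, and its diagram vanishes on $3\Z\times3\N$. We now show that for a dispersive rule a bounded number of well spread classes suffices, however large $N$ is, provided the prime factors of $N$ lie in a fixed set.

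\subsection{General Case}

Fix a finite nonempty set $T$ of primes with $p\notin T$. A \emph{$T$-number} is a positive integer whose prime factors lie in $T$.

\begin{prop}\label{prop:sampling}
Let $\chi$ be dispersive. There is a $T$-number $Q_0$ with the following property. Let $N$ be a $T$-number, and let $Z\subseteq\Z^d$ be a union of classes modulo $N$ that meets every class modulo $Q_0$. If $D$ obeys $\chi$ and vanishes on $Z\times N\N$, then $D(0,0)=0$.
\end{prop}

The proof uses three lemmas on the group $\mu\subset\K^*$ of roots of unity whose order is a $T$-number. The first combines an analogue of Mann's theorem \cite{Man} with a determinant argument of the kind used in \cite{Sch}. The second is a uniform version of a special case of Boxall's theorem \cite{Box}. We write $\nu_\ell$ for the $\ell$-adic valuation.

\begin{lemma}\label{lem:det}
There is an integer $N_0$ such that the following holds. If $X$ is a finite nonempty set and $\psi_1,\dots,\psi_m:X\to\mu$ are linearly dependent over $\K$, then some quotient $\psi_i/\psi_j$ with $i\neq j$ is constant on at least $|X|/(m!\,N_0)$ elements of $X$.
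\end{lemma}

\begin{proof}
Choose a subfield $\F_P\subset\K$ with $P\equiv1\pmod{\ell^2}$ for all $\ell\in T$. Put $\mu_0=\mu\cap\F_P$ and $N_0=|\mu_0|$. For $\ell\in T$ we have $\nu_\ell(P^j-1)=\nu_\ell(P-1)+\nu_\ell(j)$. So for every $T$-number $n$, a primitive $N_0n$-th root of unity $\zeta$ has degree $n$ over $\F_P$. The elements $1,\zeta,\dots,\zeta^{n-1}$ represent the cosets of $\mu_0$ in $\langle\zeta\rangle$. Thus elements of $\mu$ in distinct cosets of $\mu_0$ are linearly independent over $\F_P$.

For every $(z_1,\dots,z_m)\in X^m$ we have $\det(\psi_j(z_i))=0$. The diagonal term of the determinant must then share its coset with another term. That is,
\[
\prod_i(\psi_{\sigma(i)}/\psi_i)(z_i)\in\mu_0
\]
for some permutation $\sigma\neq\mathrm{id}$. One permutation and one value in $\mu_0$ serve for at least $|X|^m/(m!\,N_0)$ tuples. Choose $i$ with $\sigma(i)\neq i$, and fix the coordinates other than $z_i$ in the most frequent way.
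\end{proof}

\begin{lemma}\label{lem:MM}
If $\chi$ is dispersive, there is $B\geq 1$ such that, for all $\alpha\in(\K^*)^d$ and $\beta\in\K$, at most $B$ points $\zeta\in\mu^d$ satisfy $\chi(\alpha\zeta,\beta\zeta_0)=0$ for some $\zeta_0\in\mu$.
\end{lemma}

\begin{proof}
Let $X$ be a finite nonempty set of such pairs $(\zeta,\zeta_0)$, with distinct $\zeta$. Let $E\subset\Z^{d+1}$ be the set of exponents of $\chi$, and $m=|E|$. We shrink $X$ and coarsen a partition of $E$, starting from singletons. Throughout, the quotient of two monomials with exponents in the same block is constant on $X$.

The sum of the terms of $\chi(\alpha\zeta,\beta\zeta_0)$ in one block is then, on $X$, a constant times a monomial in $(\zeta,\zeta_0)$. If these constants are not all zero, Lemma~\ref{lem:det} lets us merge two blocks while dividing $|X|$ by at most $m!\,N_0$. After fewer than $m$ steps, every block sum vanishes on $X$.

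Let $\Lambda\subseteq\Z^{d+1}$ be generated by the differences of exponents within blocks. If $(\bv,v_0)\in\Z^{d+1}$ is orthogonal to $\Lambda$, then $\chi(\alpha\zeta s^{\bv},\beta\zeta_0s^{v_0})=0$ for $(\zeta,\zeta_0)\in X$, and so $\bv=0$. It follows that $\Lambda\supseteq n\Z^d\times\{0\}$ for some $n\geq1$. As $E$ has finitely many partitions, $n$ can be chosen to depend only on $\chi$. Then $(\zeta_1^n,\dots,\zeta_d^n)$ is constant on $X$, so $|X|\leq n^d$. We may take $B=n^d(m!\,N_0)^m$.
\end{proof}

\begin{lemma}\label{lem:SML}
For every $B\geq1$ there is a $T$-number $Q_0$ with the following property. If $S(\bz)=\sum_{j=1}^B\lambda_j\omega_j^{\bz}$, with $\lambda_j\in\K$ and $\omega_j\in\mu^d$, has a zero in every class of $\Z^d$ modulo $Q_0$, then $S=0$.
\end{lemma}

\begin{proof}
Choose $n$ with $2^n>B!\,N_0$, and put $L=\prod_{\ell\in T}\ell^n$ and $Q_0=L^B$. For $0\leq i\leq B$, partition the indices $j$ according to the coordinatewise power $\omega_j^{L^i}$. These partitions get coarser as $i$ grows, so those for $i$ and $i+1$ coincide for some $i<B$.

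Suppose that $S$ is not identically zero on a class $C$ modulo $L^i$. On $C$, it is a nontrivial combination of characters $\omega_j^{\bz}$, one from each block. Let $X$ consist of one zero of $S$ in each class modulo $L^{i+1}$ contained in $C$. By Lemma~\ref{lem:det}, a character $\omega^{\bz}$ with $\omega^{L^{i+1}}\neq1$ is constant on more than $2^{-n}|X|$ elements of $X$.

For some $\ell\in T$, the $\ell$-primary part of $\omega$ has order greater than $\ell^{n(i+1)}$. So $\omega^{\bz}$ determines $\mathbf w\cdot\bz$ modulo $\ell^{n(i+1)}$, for some vector $\mathbf w\not\equiv0\pmod\ell$. This residue takes each of its values on exactly $\ell^{-n}|X|$ elements of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Take $B$ from Lemma~\ref{lem:MM} and $Q_0$ from Lemma~\ref{lem:SML}. Choose $a,b\geq1$ with $p^aD=\tilde\chi^bD=0$, and put $\mathcal R=\Z[\bx^{\pm1},y]/(p^a,\tilde\chi^b)$. Let $\mathcal R_1$ be the subring generated by $y^N$ and the $x_i^{\pm1}$. Let $\mathcal R_0$ be the subring generated by $y^N$ and the $x_i^{\pm N}$.

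We claim that the $\bx^{\bz}$, $\bz\in Z$, generate $\mathcal R_1$ as an $\mathcal R_0$-module. Granting this, $1$ is an integer combination in $\mathcal R$ of monomials $\bx^{\bz}y^{Nt}$ with $\bz\in Z$. Applying this identity to $D$ and evaluating at the origin gives $D(0,0)=0$.

The module $\mathcal R_1$ is finitely generated, and the residue fields of $\mathcal R_0$ at maximal ideals are finite of characteristic $p$. By Nakayama's lemma, it suffices to prove the claim after tensoring with $\K$ along an arbitrary ring morphism $\mathcal R_0\to\K$. Write $\alpha_i^N$ and $\beta^N$ for the images of $x_i^N$ and $y^N$. The algebra $\mathcal R_1\otimes_{\mathcal R_0}\K$ is a quotient of $\K[\bx^{\pm1}]/(x_i^N-\alpha_i^N)_i$. Since $p\nmid N$, it is the algebra $\K^X$ of functions on a finite set $X\subset\alpha\mu^d$.

Evaluation at $\xi\in X$ gives a morphism $\mathcal R_1\to\K$. It extends to $\mathcal R$, which is integral over $\mathcal R_1$. The image $\eta$ of $y$ satisfies $\chi(\xi,\eta)=0$ and $\eta^N=\beta^N$. By Lemma~\ref{lem:MM}, $|X|\leq B$.

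If the functions $\xi\mapsto\xi^{\bz}$, $\bz\in Z$, did not span $\K^X$, some nontrivial combination $\sum_{\xi\in X}\lambda_\xi(\xi/\alpha)^{\bz}$ would vanish on $Z$. By Lemma~\ref{lem:SML} it would vanish on $\Z^d$, contrary to the linear independence of distinct characters.
\end{proof}

\section{Automata in Other Bases}\label{sec:bases}

In base $q$, a \emph{digit} is an element of $\{0,\dots,q-1\}^d$. We write $[w]\in\N^d$ for the value of a word $w$ of digits, most significant digit first. Let $g$ be a morphism from words to a finite monoid. For $\bz,\bz'\in\Z^d$, we write $\bz\sim_g\bz'$ \emph{at depth $a$} if
\[
\bz=q^a\bn+[w],\qquad\bz'=q^a\bn+[w'],\qquad |w|=|w'|=a,\qquad g(w)=g(w')
\]
for some $\bn\in\Z^d$. The relation then holds at every greater depth. It also persists when an element of $q^a\Z^d$ is added to both vectors.

Fix a prime $p$, an integer $Q_0\geq1$, and pairwise multiplicatively independent bases $q_1,\dots,q_r$, none of them a power of $p$. Fix such a morphism $g_j$ in each base $q_j$. Call $\bh\in\Z^d$ \emph{invisible} if there is $a$ with the following property: for every $k\geq0$, every class modulo $p^kQ_0$ contains a vector $\bz$ such that $\bz\sim_{g_j}\bz+\bh$ at depth $a$ for all $j$. The purpose of this section is to prove the following.

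\begin{prop}\label{prop:invisible}
There is $Q\geq1$ such that, for every $\bh_0\in Q\Z^d$ and every power $P>1$ of $p$, there is $n\geq1$ for which both $(P+\dots+P^n)\bh_0$ and $(1+P+\dots+P^n)\bh_0$ are invisible.
\end{prop}

The observation that a translation only affects the last digits, so that coprime bases can be decoupled by the Chinese remainder theorem, goes back to B\'esineau \cite{Bes} and Kim \cite{Kim}; see \cite{MS} for recent results on coprime bases. The passage from an automaton to a group is in the spirit of \cite{Mul}. Here the bases need not be coprime, and we need an exact coincidence for particular translations.

\subsection{Third Example}

Let $d=1$ and $q=2$, and let $g$ be the sum of digits modulo 2. Suppose the expansion of $h$ contains the block $010$. Opposite this block, give $z$ the digits $000$ or $010$. Then $z+h$ has the digits $01\kappa$ or $10\kappa$ there, where $\kappa$ is the incoming carry. Its other digits are the same in both cases. Switching between the two choices changes the parity of the digit sum of $z$, but not that of $z+h$. So one of them gives $z\sim_g z+h$.

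The general proof uses many such switches. When several bases share a prime, the digits of $z$ cannot be chosen freely, and we will need a buffer that restores the congruences broken by the switches.

\subsection{One Base}

Fix $q$ and $g$. Choose a word that contains the digits $(0,\dots,0)$ and $(1,\dots,1)$ and whose image lies in the minimal ideal of the image monoid $M$ of $g$. Replacing this word by a power, we may assume that its image $\varepsilon$ is idempotent. Then $\varepsilon M\varepsilon$ is a group. Replacing $q$ by a power, we may assume that this word is a single digit $\be$. All coordinates of $\be$ lie between $1$ and $q-2$.

Put $\phi(w)=\varepsilon g(w)\varepsilon$. Then
\[
\phi(w\be w')=\phi(w)\phi(w'),\qquad\phi(\be w)=\phi(w\be)=\phi(w).
\]
So the values of $\phi$ form a finite group $G$, and each value is attained in every large length. Fix a prime $\ell\mid q$, and let $\hat q<q$ be the largest divisor of $q$ prime to $\ell$. The first lemma provides the buffer.

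\begin{lemma}\label{lem:buffer}
For every $i\geq0$, all sufficiently large $L$ and all $\mathbf r\in\Z^d$, the set
\[
X_i(L,\mathbf r)=\{\phi(w):|w|=L,\ [w]\equiv\mathbf r\bmod\hat q^{\,L+i}\}
\]
is the whole of $G$.
\end{lemma}

\begin{proof}
These sets are nonempty once $q^L\geq\hat q^{\,L+i}$. Put
\[
m=\min_i\ \liminf_{L\to\infty}\ \min_{\mathbf r}|X_i(L,\mathbf r)|\geq1 ,
\]
and fix an $i$ attaining the minimum. There is a set $X$ of size $m$ that equals $X_i(L,\mathbf r_L)$ for infinitely many $L$ and suitable $\mathbf r_L$. We must show that $X=G$.

Fix a length $l$, and take such an $L$, large with respect to $l$. For a word $w$ of length $l$, let
\[
Y(w)=\{\phi(w'):|w'|=L-l-1,\ [w\be w']\equiv\mathbf r_L\bmod\hat q^{\,L+i}\}.
\]
This set has the form $X_{i+l+1}(L-l-1,\cdot)$, so it has at least $m$ elements. Since $\phi(w)Y(w)\subseteq X$, we get $Y(w)=\phi(w)^{-1}X$. On the other hand, $Y(w)$ depends only on $[w]$ modulo $\hat q^{\,l+i}$, because $[w]$ enters $[w\be w']$ with the factor $q^{L-l}$. So $\phi(w)^{-1}X=\psi_l([w])$ for a function $\psi_l$ on $\Z^d$ that is invariant under $\hat q^{\,l+i}\Z^d$.

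Choose $l_0$ with $q^{l_0}\geq\hat q^{\,l_0+1+i}$, and let $l\geq l_0$. Since $\phi(\be w)=\phi(w)$, we have $\psi_{l+1}(\bn+q^l\be)=\psi_l(\bn)$ for $\bn$ in a cube of side $q^l$. Both sides are invariant under $\hat q^{\,l+1+i}\Z^d$, so they agree everywhere. By induction, every $\psi_l$ with $l\geq l_0$ is invariant under $\hat q^{\,l_0+i}\Z^d$, and thus under $q^{l_0+i}\Z^d$.

Let $w_0$ be the word made of $l_0+i$ copies of $\be$. Then $\phi(w)^{-1}X=\phi(ww_0)^{-1}X$ depends only on the length of $w$. Since $\phi(w)$ runs through $G$ in every large length, $X=G$.
\end{proof}

\begin{lemma}\label{lem:onebase}
Let $\bv\in\Z^d$ and let $\lambda_0$ be a positive integer. There are an integer $C\geq0$ and a positive integer $\lambda_1$, whose base-$q$ expansion begins with that of $\lambda_0$, with the following property. Let $s\geq0$, let $\lambda$ be a multiple of $|G|$ with $\lfloor\lambda/q^s\rfloor=\lambda_1$, and let $\bz\in\Z^d$. Then there are words $w,w'$ of length $s+C$, both beginning with $\be$, such that
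\[
[w]\equiv\bz\bmod q^s\hat q^{\,C},\qquad[w']=[w]+\lambda\bv,\qquad\phi(w)=\phi(w').
\]
\end{lemma}

\begin{proof}
For $n\geq0$, an \emph{$n$-step} is a pair $(u,u')$ of words of equal length with $[u']=[u]+n\bv$. Let $\Delta$ be the set of elements $\phi(u)^{-1}\phi(u')$ given by 1-steps, and let $\Delta^G$ be the set of their conjugates. Some power $G_0=(\Delta^G)^J$, with $J\geq1$, satisfies $G_0G_0=G_0$. It is therefore a normal subgroup of $G$, and $\Delta^G$ lies in a single coset of it. Since a cube is convex, an $n$-step is a chain of $n$ 1-steps. Hence
\begin{equation}\label{eq:step}
\phi(u)\in\phi(u')G_0\quad\text{for every $n$-step $(u,u')$ with $n$ a multiple of $|G|$.}
\end{equation}

Choose $a$ so large that $q^a\geq\max(\|\bv\|_\infty,\hat q^{\,a+2})$ and that words of length $a$ provide every value of $\phi$, a 1-step for every element of $\Delta$, and a $\lambda_0$-step $(u_0,u_0')$. This is possible because words can be padded on the left with $\be$. We look for words of the form
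\begin{align*}
w&=\be u_0\ (\be x_1\be u_1)\cdots(\be x_J\be u_J)\ \be y\ \be\tau,\\
w'&=\be u_0'\ (\be x_1\be u_1')\cdots(\be x_J\be u_J')\ \be y\ \be\tau'.
\end{align*}
Here $x_j,u_j,u_j'$ have length $a$, the pairs $(u_j,u_j')$ with $j\geq1$ are 1-steps, and $\tau,\tau'$ have length $s+a+1$. Let $i$ be the number of digits preceding $y$. The length of $y$ is a fixed $L$ for which Lemma~\ref{lem:buffer} holds with this $i$. The total length is $s+C$ with $C=i+L+a+2$.

Let $s+n_j$ be the number of digits following $u_j$. The numbers $n_0>\dots>n_J$ do not depend on $s$. Put
\[
\lambda_1=\lambda_0q^{n_0}+q^{n_1}+\dots+q^{n_J};
\]
its expansion begins with that of $\lambda_0$.

Now let $s$, $\bz$ and $\lambda=\lambda_1q^s+\lambda'$ be given, where $0\leq\lambda'<q^s$. Since $q^{s+a}\geq q^s\hat q^{\,a+2}$, we can fix $\tau$ beginning with $\be$ such that $[\be\tau]\equiv\bz$ modulo $q^s\hat q^{\,a+2}$. The coordinates of $\be$ lie between $1$ and $q-2$, and $\|\lambda'\bv\|_\infty\leq q^{s+a}$. So there is a $\lambda'$-step $(\tau,\tau')$. Whatever the remaining choices, $(w,w')$ is then a $\lambda$-step.

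Once the words preceding $y$ are chosen, the condition $[w]\equiv\bz\bmod q^s\hat q^{\,C}$ just prescribes $[y]$ modulo $\hat q^{\,L+i}$. To see this, subtract $[\be\tau]$, divide by $q^s\hat q^{\,a+2}$, and note that $q/\hat q$ is invertible modulo $\hat q$. By Lemma~\ref{lem:buffer}, we can meet this condition and still prescribe $\phi(y)$.

Let $\gamma\in G_0$, and write $\gamma=\prod_{j=1}^J\beta_j\delta_j\beta_j^{-1}$ with $\delta_j\in\Delta$ and $\beta_j\in G$. Let $\beta_0$ be the identity of $G$. Choose successively the 1-steps, the words $x_j$ and the word $y$ so that
\[
\phi(u_j')=\phi(u_j)\delta_j,\qquad\phi(x_j)\phi(u_j)=\beta_{j-1}^{-1}\beta_j,\qquad\phi(y)=\beta_J^{-1},
\]
and so that the congruence holds. Then
\[
\phi(w)=\phi(u_0)\phi(\tau),\qquad\phi(w')=\phi(u_0')\,\gamma\,\phi(\tau').
\]
As $\gamma$ varies, $\phi(w)$ stays fixed while $\phi(w')$ runs through a coset of $G_0$. By \eqref{eq:step}, this coset contains $\phi(w)$.
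\end{proof}

\subsection{General Case}

\begin{proof}[Proof of Proposition~\ref{prop:invisible}]
Replace each $q_j$ by a power as above, with digit $\be_j$ and group $G_j$.

\emph{Ordering the bases.} Take a prime $\ell\neq p$ dividing one of the bases. The ratio $\nu_\ell(q_j)/\log q_j$ is maximal for only one $j$, since equal positive ratios would make two bases multiplicatively dependent. Put this base last and repeat with the others. We obtain an ordering and primes $\ell_j\mid q_j$, with $\ell_j\neq p$, such that
\begin{equation}\label{eq:order}
\frac{\nu_{\ell_j}(q_i)}{\log q_i}<\frac{\nu_{\ell_j}(q_j)}{\log q_j}\qquad(i<j).
\end{equation}
In base $q_j$ we use Lemma~\ref{lem:onebase} with the prime $\ell_j$.

\emph{The low digits.} Choose $b_1,\dots,b_r$ successively so that
\[
\gcd\Big(q_j^{b_j+1},\ p^kQ_0\prod_{i<j}q_i^{b_i+1}\Big)\leq q_j^{b_j}\quad\text{for all }k.
\]
This holds for large $b_j$ because $\ell_j\neq p$. The values $[\be_jw_0]$ with $|w_0|=b_j$ fill a cube of side $q_j^{b_j}$, so they cover all residues modulo this gcd. By the Chinese remainder theorem, applied $r$ times, every class modulo $p^kQ_0$ contains a vector $\bz$ such that
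\begin{equation}\label{eq:low}
\text{for each $j$, the digit of weight $q_j^{b_j}$ of $\bz$ in base $q_j$ is $\be_j$.}
\end{equation}
Put $Q=\prod_j|G_j|\,q_j^{b_j+1}$. Property \eqref{eq:low} depends only on $\bz$ modulo $Q$.

\emph{The choice of $n$.} Let $\bh_0\in Q\Z^d$ and $P$ be given, and write $\bh_0=|G_j|\,q_j^{b_j+1}\bv_j$. Let $\Omega_j\subseteq\R/\Z$ be the union of the open intervals $(\log_{q_j}\lambda_1,\log_{q_j}(\lambda_1+1))$, over all $\lambda_1$ that Lemma~\ref{lem:onebase} provides for $\bv_j$. This set is open, and it is dense because $\lambda_0$ is arbitrary.

Let $\lambda$ be either of the numbers $P+\dots+P^n$ and $1+P+\dots+P^n$. Then
\[
\log_{q_j}(\lambda|G_j|)=n\log_{q_j}P+\kappa_j+o(1)\qquad(n\to\infty),
\]
with the same constant $\kappa_j$ in both cases. Let $H\subseteq(\R/\Z)^r$ be the closed subgroup generated by $(\log_{q_j}P)_j$. Each $\log_{q_j}P$ is irrational, so each coordinate projection $H\to\R/\Z$ is onto, and hence open. Preimages of dense open sets under these projections are therefore dense and open. So some $\theta\in H$ satisfies $\theta_j+\kappa_j\in\Omega_j$ for all $j$.

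Let $n\to\infty$ along a sequence such that $(n\log_{q_j}P)_j\to\theta$. There are then fixed pairs $(\lambda_{1,j},C_j)$ given by Lemma~\ref{lem:onebase} such that, for large $n$ and both values of $\lambda$,
\[
\big\lfloor\lambda|G_j|/q_j^{s_j}\big\rfloor=\lambda_{1,j}\quad\text{for some integer }s_j=\log_{q_j}\lambda+O(1).
\]
Put $a_j=s_j+C_j+b_j+1$ and $M_j=\lcm(p^kQ_0,\,Q,\,q_1^{a_1},\dots,q_{j-1}^{a_{j-1}})$. By \eqref{eq:order}, we can fix $n$ so large that
\begin{equation}\label{eq:room}
\nu_{\ell_j}(M_j)\leq s_j\,\nu_{\ell_j}(q_j)\quad\text{for all $j$ and $k$, and both values of $\lambda$.}
\end{equation}

\emph{The construction of $\bz$.} Let $\bh=\lambda\bh_0$. In the given class modulo $p^kQ_0$, start from a vector $\bz$ satisfying \eqref{eq:low}. For $j=1,\dots,r$ in turn, we change $\bz$ within its class modulo $M_j$ so that $\bz\sim_{g_j}\bz+\bh$ at depth $a_j$. Such a change preserves the given class, property \eqref{eq:low}, and the relations obtained at earlier steps.

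At step $j$, write $\bz=q_j^{b_j+1}\bar\bz+[\be_jw_0]$ with $|w_0|=b_j$. Apply Lemma~\ref{lem:onebase} to $\bar\bz$ and to the multiplier $\lambda|G_j|$, obtaining words $w,w'$. Both begin with $\be_j$ and have the same image under $\phi$. So
\[
g_j(w\be_jw_0)=g_j(w'\be_jw_0),\qquad[w'\be_jw_0]=[w\be_jw_0]+\bh .
\]
Thus every vector congruent to $[w\be_jw_0]$ modulo $q_j^{a_j}$ satisfies the desired relation. Moreover, $[w\be_jw_0]\equiv\bz$ modulo $q_j^{s_j+b_j+1}\hat q_j^{\,C_j}$. By \eqref{eq:room}, this modulus is a multiple of $\gcd(M_j,q_j^{a_j})$. So such a vector exists in the class of $\bz$ modulo $M_j$.

Hence $\bh$ is invisible, with $a=\max_ja_j$.
\end{proof}

\section{Arbitrary Initial Configurations}\label{sec:rigid}

\begin{prop}\label{prop:rigid}
Let $\Gamma$ be a finite abelian $p$-group, and let $U:\Z^d\times\N\to\Gamma$ be an $A$-automatic array obeying a dispersive polynomial $\chi$. Then $c=U(\cdot,0)$ is $p$-automatic. If $A$ contains no power of $p$, then $c$ is periodic.
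\end{prop}

\begin{proof}
Merge multiplicatively dependent bases by passing to a common power, and add bases if necessary. Then $U$ is a function of state maps $e_0,\dots,e_r$ on $\Z^{d+1}$, in pairwise multiplicatively independent bases $q_0=p,q_1,\dots,q_r$, with $r\geq1$. If $A$ contains no power of $p$, we take $e_0$ constant.

For a word $w$ of $d$-dimensional digits in base $q_j$, let $g_j(w)$ be the transformation of the states of $e_j$ obtained by reading $w$ with all time digits equal to $0$. If $\bz\sim_{g_j}\bz'$ at depth $a$, then
\begin{equation}\label{eq:states}
e_j(\bz+q_j^a\bbm,\ q_j^at)=e_j(\bz'+q_j^a\bbm,\ q_j^at)\quad\text{for all }\bbm,t.
\end{equation}
Let $T$ be the set of primes other than $p$ that divide $q_1\cdots q_r$. Take $Q_0$ from Proposition~\ref{prop:sampling}, and then $Q$ from Proposition~\ref{prop:invisible}.

\emph{Claim. Let $\bh=\bu'-\bu$ be invisible. If $e_0$ is constant or $\bu\sim_{g_0}\bu'$, then $c(\bu)=c(\bu')$.}

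Take $a$ as in the definition of invisibility, and write $(q_1\cdots q_r)^a=p^{k_0}N$ with $N$ a $T$-number. Choose $k\geq k_0$; in the second case of the claim, take it so large that $\bu\sim_{g_0}\bu'$ at depth $k$. By Lemma~\ref{lem:additive}(b), the array
\[
D(\bbm,t)=U(\bu'+p^k\bbm,\,p^kt)-U(\bu+p^k\bbm,\,p^kt)
\]
obeys $\chi$. Let $Z$ be the set of $\bbm$ for which $\bu+p^k\bbm\sim_{g_j}\bu'+p^k\bbm$ at depth $a$ for all $j\geq1$. It is a union of classes modulo $N$. It meets every class modulo $Q_0$ because $\bh$ is invisible. For $(\bbm,t)\in Z\times N\N$, equation \eqref{eq:states} shows that all the state maps agree at the two points compared in $D(\bbm,t)$. So $D$ vanishes on $Z\times N\N$. Proposition~\ref{prop:sampling} gives $D(0,0)=0$, which proves the claim.

Suppose that $e_0$ is constant. For $\bh_0\in Q\Z^d$, take $n$ from Proposition~\ref{prop:invisible} with $P=p$. For every $\bu$, the claim gives
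\[
c(\bu)=c\big(\bu+(1+p+\dots+p^n)\bh_0\big)=c(\bu+\bh_0).
\]
So $c$ is periodic.

In general, write $\bn\cdot w=p^{|w|}\bn+[w]$ for words $w$ in base $p$. Write $\bn\approx\bn'$ if $\bn\sim_{g_0}\bn'$ at some depth and $\bn\equiv\bn'$ modulo $Q$. This is an equivalence relation, and it is preserved by appending a word. It has finite index, because finitely many vectors in one orthant all have the same quotient $\lfloor\bn/p^a\rfloor$ for large $a$, and $g_0$ takes finitely many values.

Let $e(\bn)$ be the function $w\mapsto c(\bn\cdot w)$. It determines $c(\bn)$, as well as $e(p\bn+\mathbf s)$ for every digit $\mathbf s$. It remains to show that $e$ takes finitely many values.

Suppose that $\bn\approx\bn\cdot v$ for a nonempty word $v$. For any word $w$, the vectors $\bu_j=\bn\cdot v^jw$ are all equivalent. They satisfy $\bu_{j+1}-\bu_j=P^j\bh_0$, where $P=p^{|v|}$ and $\bh_0=\bu_1-\bu_0\in Q\Z^d$. By Proposition~\ref{prop:invisible}, both $\bu_{n+1}-\bu_0$ and $\bu_{n+1}-\bu_1$ are invisible for some $n$. The claim gives $c(\bu_0)=c(\bu_{n+1})=c(\bu_1)$. Hence $e(\bn)=e(\bn\cdot v)$.

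Every vector has the form $\bn_0\cdot w$ with $\bn_0\in\{-1,0\}^d$. If $|w|$ is at least the index of $\approx$, two prefixes of $w$ give equivalent vectors. We can then delete a nonempty factor of $w$ without changing $e(\bn_0\cdot w)$. So $e$ takes finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(a) Necessity follows from Lemma~\ref{lem:additive}(a) and Proposition~\ref{prop:rigid}. Conversely, the diagram of a periodic configuration is periodic in space and eventually periodic in time, hence semilinear. The other case is Lemma~\ref{lem:additive}(c).

(b) Suppose $\chi_F(\xi s^{\bv},\eta s^{v_0})=0$ with $\bv\neq0$. Let $\F$ be a finite field containing $\eta$ and the $\xi_i$. There is a vector of Laurent polynomials $E=\sum_jE_js^j$ over $\F$, with $E_0\neq0$, such that $M(\xi s^{\bv})E=\eta s^{v_0}E$. Let $g$ be the indicator function of $\{(\bv\cdot\bv)k^i:i\in\N\}$, and put
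\[
W(\bn,t)=\xi^{\bn}\eta^t\sum_jE_j\,g(\bv\cdot\bn+v_0t+j),
\]
with $0^0=1$. This array is $k$-automatic and satisfies $yW=M(\bx)W$. The support of $n\mapsto W(n\bv,0)$ is infinite and has density zero, so $W(\cdot,0)$ is not semilinear. The components of $W$ in a basis of $\F$ over $\F_p$ are $k$-automatic diagrams of $F$ with values in $\Gamma[p]$. At least one of them has an initial row that is not semilinear.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and~\ref{thm:initial}]
We first need a dispersive rule in dimension $d$. Choose a set $I$ of $2d$ points of $\Z^d$ such that, for every forest on $I$ with $d$ edges, the $d$ differences along the edges are linearly independent. This only requires finitely many nonzero polynomials in the coordinates not to vanish.

For $\bv\neq0$, the level sets of $i\mapsto\bv\cdot i$ on $I$ are then spanned by a forest with at most $d-1$ edges. So at least two level sets are singletons, and $\sum_{i\in I}\xi^{-i}s^{-\bv\cdot i}$ has at least two terms. Therefore $y-\sum_{i\in I}\bx^{-i}$ is dispersive in every characteristic.

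Let $p\in\varpi(\Sigma)$. Choose a commutative retraction $\rho$ and a group $C\subseteq\rho(\Sigma)$ of order $p$, with generator $a$ and identity $1_C$. The rule
\[
F(c)(\bn)=\prod_{i\in I}\rho(c(\bn-i))
\]
is endomorphic. For $X\subseteq\Z^d$, let $c_X$ equal $a$ on $X$ and $1$ elsewhere. Its diagram takes values in $C\cup\{1\}$. The morphism $z\mapsto z\,1_C$ from $C\cup\{1\}$ to $C\simeq\Z/p\Z$ maps it to the diagram of the indicator of $X$ under the additive rule $\sum_{i\in I}\bx^{-i}$. Suppose that the diagram of $c_X$ is $A$-automatic. By Theorem~\ref{thm:rigid}(a), $X$ is then $p$-automatic, and $A$ contains a power of $p$ unless $X$ is periodic.

Taking $X=\{0\}$ proves (i)$\Rightarrow$(iii) in Theorem~\ref{thm:main}. Taking for $X$ the level sets of $c$, at least one of which is not periodic, proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm:initial}.
\end{proof}

\section{Dimension One}\label{sec:dimone}

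Besides pointwise operations, $A$-automaticity is preserved by composition with maps whose graph is semilinear, and by case distinctions on semilinear conditions. Indeed, this is true in each base separately.

\subsection{Fourth Example}

The wave equation $u_{t+1}=(x+x^{-1})u_t-u_{t-1}$ defines an additive cellular automaton on pairs of rows, and it is not dispersive. Let $u_0=0$, and write $u_1=(x-x^{-1})w$. Then $u_t(n)=w(n+t)-w(n-t)$. The diagram is thus $A$-automatic exactly when $w$ is. The condition bears on the running sums of $u_1$, which are the profiles of the two waves into which the diagram splits.

\subsection{General Case}

\begin{proof}[Proof of Theorem~\ref{thm:dimone}]
Let $c$ be an $A$-automatic wave, with $F^{m'}(c)=x^sF^m(c)$. Then $F^{t+j(m'-m)}(c)=x^{js}F^t(c)$ for $t\geq m$ and $j\geq0$, so its diagram is $A$-automatic. Together with Lemma~\ref{lem:additive}(c), this proves sufficiency.

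For necessity, project onto the Sylow subgroups; these projections commute with $F$. We may then assume that $p^a\Gamma=0$, and let polynomials have coefficients in $\Z/p^a\Z$. Two remarks will be used.
\begin{enumerate}
\item[(1)] If the reductions of some polynomials generate the unit ideal of $\F_p(x)[y]$, then the ideal they generate in $(\Z/p^a\Z)[x^{\pm1},y]$ contains $x^n-1$ for some $n\geq1$. Indeed, every nonzero element of $\F_p[x^{\pm1}]$ divides some $x^{n_0}-1$. So $x^{n_0}\equiv1+pS$ modulo the ideal for some polynomial $S$, and we may take $n=n_0p^a$.
\item[(2)] For every $b\geq0$, the polynomial $(X-1)^b$ divides some $X^e-1$, $e\geq1$, in $(\Z/p^a\Z)[X]$. Indeed, $X$ is a unit of the finite quotient ring.
\end{enumerate}

\emph{Splitting the diagram.} Let $\psi$ be a monic irreducible factor of $\chi_F$ that is not dispersive. Then $\psi(\xi s^v,\eta s^{v_0})=0$, where we may assume $v>0$. So $\psi$ is the minimal polynomial of $\eta s^{v_0}$ over the field $\F_p(\xi s^v)\simeq\F_p(x)$. It therefore equals $y$, or divides $y^{jv}-x^{jv_0}$ for a common multiple $j$ of the orders of $\xi$ and $\eta$. Conversely, no irreducible factor of $y$ or of a binomial $y^m-x^\sigma$ is dispersive, as one sees by substituting $x=s^m$.

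Let $\chi_1$ be the product of the dispersive irreducible factors of $\chi_F$; it is dispersive. By Lemma~\ref{lem:additive}(a), there are $m,b\geq1$ and distinct integers $\sigma_1,\dots,\sigma_r$ such that the product of
\[
P_*=\tilde\chi_1^{\,b},\qquad P_0=y^b,\qquad P_j=(y^m-x^{\sigma_j})^b\quad(1\leq j\leq r)
\]
kills every diagram. The reductions of these polynomials are pairwise coprime in $\F_p(x)[y]$. By (1), some $x^n-1$ is a combination of the products $\prod_{i\neq j}P_i$, where the indices range over $\{*,0,\dots,r\}$. The operator $x^n-1$ maps $\Gamma^\Z$ onto itself, so the diagram $U$ of $c$ is the image of another diagram under $x^n-1$. Consequently
\[
U=U_*+W_0+\dots+W_r,
\]
where the summands are diagrams killed by $P_*,P_0,\dots,P_r$ respectively. Let $c_*,w_0,\dots,w_r$ be their initial rows. By (2), after multiplying $m$ and the $\sigma_j$ by a common factor we have $y^mW_0=0$ and $y^mW_j=x^{\sigma_j}W_j$ for $j\geq1$. So $w_0,\dots,w_r$ are waves.

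\emph{The dispersive part.} Assume that $U$ is $A$-automatic, and let $P=P_0\cdots P_r$. The diagram $PU=PU_*$ is $A$-automatic and obeys $\chi_1$. By Proposition~\ref{prop:rigid}, its initial row is $p$-automatic, and it is periodic if $A$ contains no power of $p$. By (1) applied to $P$ and $P_*$, the same holds for $(x^{n'}-1)c_*$ for some $n'\geq1$. It then holds for $c_*$, which is recovered by running sums along the classes modulo $n'$. Running sums preserve periodicity, and they preserve $p$-automaticity by the use of counting quantifiers.

A periodic configuration is a semilinear wave. So in either case $c_*$ is of one of the two allowed kinds, and $U_*$ is $A$-automatic.

\emph{The waves.} It follows that
\[
H(n,t)=(U-U_*)(n,mt)=\sum_{j=1}^rw_j(n+\sigma_jt)\qquad(t\geq1)
\]
is $A$-automatic. We show that $w_1$ is $A$-automatic, if $r\geq1$. Let $L=\prod_{j\geq2}|\sigma_1-\sigma_j|$. For a variable $\tau\in\N$, put $\tau_j=L\tau/|\sigma_1-\sigma_j|$. Taking the difference along the vector $(-\sigma_j\tau_j,\tau_j)$ kills the $j$-th term of $H$, and acts on the first term as $x^{\pm L\tau}-1$. Apply these differences for $j=2,\dots,r$ and set $t=1$. Up to a sign and an affine change of variables, the result is
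\[
(n,\tau)\longmapsto\big((x^{L\tau}-1)^{r-1}w_1\big)(n),
\]
which is therefore $A$-automatic on $\Z\times\N$. By (2), so is $(n,\tau)\mapsto w_1(n+eL\tau)-w_1(n)$ for some $e\geq1$. Taking $n=n_0$ and $n=n_0-eL\tau$, for $0\leq n_0<eL$, shows that $w_1$ is $A$-automatic.

The same holds for $w_2,\dots,w_r$, and finally for $w_0=c-c_*-w_1-\dots-w_r$.
\end{proof}

\section*{Conclusion}

We end with the limits of these results.

\begin{itemize}
\item Theorems~\ref{thm:main} and~\ref{thm:initial} are exact for the class of all endomorphic automata over a given alphabet. For a single automaton, we have a complete answer only over abelian groups, when $d=1$ or when the rule is dispersive. For $d\geq2$, an irreducible factor of $\chi_F$ can vanish on some monomial curves without dividing a binomial, so the splitting of Section~\ref{sec:dimone} no longer isolates the waves.

\item Nesme also asks whether an array that is both $A$-automatic and $B$-automatic, for sets of primes $A$ and $B$, must be $(A\cap B)$-automatic. Theorem~\ref{thm:rigid} shows that this is true for diagrams of dispersive automata. We do not settle it for arbitrary arrays, where nothing plays the part of Proposition~\ref{prop:sampling}.
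\end{itemize}

\end{document}
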